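\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\Large A short proof of the classification of algebras of level two}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Kaygorodov and Volkov classified the (nonassociative) algebras of level two over an algebraically closed field. We give a short self-contained proof of their theorem, valid in every dimension and every characteristic. It rests on contractions to bilinear forms and contractions along one-dimensional subalgebras, and it uses no earlier classification of algebras. The algebras of level one are obtained at the same time.

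\section{Introduction}

The bilinear multiplications on a finite dimensional vector space form an affine space, on which the general linear group acts by changes of basis. An algebra {\it degenerates} to the algebras lying in the closure of its orbit. Its {\it level} is the greatest length of a chain of proper degenerations that begins with it. This paper concerns the algebras of level two. No identities are imposed on the multiplication.

Levels were introduced by Gorbatsevich, who studied them mainly for anticommutative algebras \cite{G91,G94}. The complex algebras of level one were determined by Khudoyberdiyev and Omirov \cite{KO}, and Ivanova and Pallikaros treated all infinite fields \cite{IP}. Level two was studied for Lie, Jordan and associative algebras in \cite{Kh}, and for Leibniz and nilpotent algebras in \cite{FKRV}. The full classification is due to Kaygorodov and Volkov \cite{KV}; see also the survey \cite{KKP}. Later Volkov considered anticommutative Engel algebras up to level five \cite{V1} and $n$-ary algebras of level one \cite{V2}.

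The proof in \cite{KV} is the only proof of the full classification known to us. It is organized by the {\it generation type} $G(A)$, the largest dimension of a subalgebra of $A$ with one generator. Types greater than $2$ are excluded by means of graded one-generated algebras. For type $1$, all degenerations between the algebras with a square zero ideal of codimension $1$ are described. Type $2$ requires the classification of two-dimensional algebras \cite{KV2}, a study of their extensions family by family, and a separate computation for algebras with a certain two-dimensional ideal.

Here we distinguish only between $G(A)=1$ and $G(A)>1$. In each case we assume that $A$ degenerates to no algebra on the level two list, and we find its multiplication. The main saving occurs for $G(A)>1$. Contractions to bilinear forms show that every plane in $A$ contains a one-dimensional subalgebra. Contracting along a moving line that tends to such a subalgebra, we see that this subalgebra is an ideal with zero square. These ideals therefore fill a hyperplane, and this determines $A$. For $G(A)=1$, the contractions along lines cover $A$ by two closed sets. One of them must be all of $A$, and each alternative takes a few lines.

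Several ingredients come from earlier work. The division into these two cases goes back to \cite{KO}. From \cite{KV} we take the use of In\"on\"u--Wigner contractions \cite{IW} for $G(A)=1$ and the way of bounding levels from above by closed sets stable under a Borel subgroup, which originates in \cite{GO}. The contraction to a bilinear form on a plane is used as in \cite[Lemma 1]{FKRV}. Further credits are given in the text, and all the borrowed statements are proved. The steps that we believe to be new are Lemma \ref{line}(2) in its general form, Lemma \ref{plane}, and their combination in Proposition \ref{type2}. We do not recover the results of \cite{KV} on levels greater than two.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed, of any characteristic. We fix a space $V$ of dimension $n\ge2$ with a basis $e_1,\dots,e_n$, write $x_1,\dots,x_n$ for the coordinates of $x\in V$, and put $H=\la e_2,\dots,e_n\ra$. {\it Lines} and {\it planes} are linear subspaces of dimensions $1$ and $2$. Scalars are identified with scalar operators. About the generation type we need only that $G(A)=1$ means $x^2\in\la x\ra$ for all $x\in A$. The named algebras are defined in Section \ref{tables}. Tables 1 and 2 there are the lists for levels one and two.

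\subsection{Degenerations}
We regard $n$-dimensional algebras as points of $\mathcal A_n={\rm Hom}(V\otimes V,V)$. We write $A\to C$ if $C$ lies in the Zariski closure of the $GL(V)$-orbit of $A$. This relation is reflexive and transitive. A degeneration $A\to C$ is {\it proper} if $A\not\cong C$, and $\lev(A)$ denotes the level of $A$.

If the structure constants of $A$ in a basis depending on $t\in\kk^*$ are polynomials in $t$, then $A$ degenerates to the algebra given by their values at $t=0$. Multiplying the $i$-th basis vector by $t^{d_i}$, for each $i$, multiplies the structure constant $c_{ij}^k$ by $t^{d_i+d_j-d_k}$. In particular, every algebra degenerates to the algebra with zero multiplication, which we call {\it trivial}. It is the only algebra of level $0$.

Let $B\subset GL(V)$ be the stabilizer of the subspaces $\la e_i,\dots,e_n\ra$, $1\le i\le n$.

\begin{Lem}\label{borel}
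If a closed $B$-stable set $\mathcal R\subset\mathcal A_n$ contains an algebra isomorphic to $A$, then every degeneration of $A$ is isomorphic to a member of $\mathcal R$.
\end{Lem}
\begin{proof}
The set $\{(gB,C)\mid g^{-1}C\in\mathcal R\}$ is closed in $GL(V)/B\times\mathcal A_n$. The flag variety is complete, so the projection $GL(V)\mathcal R$ of this set is closed.
\end{proof}

\begin{Lem}\label{form}
Let $\phi$ be a nonzero linear form on $A$ and let $u_1,\dots,u_m\in\ker\phi$ be linearly independent. Then $A$ degenerates to the algebra in which $e_ie_j=\phi(u_iu_j)e_n$ for $i,j\le m$ and the other products of basis vectors vanish.
\end{Lem}
\begin{proof}
Extend the given vectors to a basis $u_1,\dots,u_{n-1}$ of $\ker\phi$ and choose $u_n$ with $\phi(u_n)=1$. Take $d_i=2$ for $i\le m$, $d_i=3$ for $m<i<n$, and $d_n=4$. Then $d_i+d_j-d_k\ge0$, with equality exactly when $i,j\le m$ and $k=n$.
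\end{proof}

\subsection{Linear operators}
An operator that preserves every line is scalar. An operator $N$ of rank $1$ satisfies $N^2=(\tr N)N$, and it is determined by its trace up to conjugation. We need one more fact.

\begin{Lem}\label{operator}
Let $L$ be an operator on an $m$-dimensional space, $m\ge1$, with $\rank(L-\beta)\ge2$ for all $\beta\in\kk$. Then either $m=3$ and there is a basis $x,Lx,L^2x$, or $m\ge4$ and there are linearly independent vectors $x,Lx,y,Ly$.
\end{Lem}
\begin{proof}
Decompose the space into cyclic subspaces according to the invariant factors of $L$. Let $m_1\ge m_2\ge\dots$ be their dimensions and $v_1,v_2,\dots$ their generators. The invariant factors have a common root $\beta$, so $\sum_i(m_i-1)=\rank(L-\beta)\ge2$. Put $x=v_1$. If there is a second summand and $m_2\ge2$, take $y=v_2$. Otherwise $m_1\ge3$. If $m_1\ge4$, take $y=L^2x$. If $m_1=3<m$, then $v_2$ is an eigenvector, and we take $y=Lx+v_2$. If $m_1=3=m$, then $x,Lx,L^2x$ is a basis.
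\end{proof}

\section{Algebras with a square zero ideal of codimension $1$}

Such algebras arise when an arbitrary algebra is contracted along a line. In this section we identify the simplest of them and construct the contractions.

\subsection{Definition and normal forms}
For $\lambda\in\kk$, operators $L,R$ on $H$ and $w\in H$, let $[\lambda,L,R,w]$ be the algebra given by
$$
e_1e_1=\lambda e_1+w,\qquad e_1y=Ly,\qquad ye_1=Ry,\qquad yy'=0\qquad(y,y'\in H).
$$
We abbreviate $[\lambda,L,\lambda-L,0]$ to $[\lambda,L]$. A change of basis in $H$ conjugates $L$ and $R$ and transforms $w$ as a vector. Replacing $e_1$ by $se_1+u$, where $s\in\kk^*$ and $u\in H$, gives
\begin{equation}\label{change}
[s\lambda,\ sL,\ sR,\ s^2w+s(L+R-\lambda)u].
\end{equation}
Hence, for scalars $\lambda,\alpha,\beta$,
\begin{align}
[\lambda,\alpha,\beta,w]&\cong{\bf S}^{\lambda,\alpha,\beta}&&\text{if $w\ne0$ or $\lambda\ne\alpha+\beta$},\label{S}\\
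[\lambda,\beta+N]&\cong{\bf T}^{\lambda,\alpha,\beta}&&\text{if $n\ge3$, $\rank N=1$ and $\tr N=\alpha-\beta$}.\label{T}
\end{align}
The case left out of \eqref{S} is $[\alpha+\beta,\alpha,\beta,0]={\bf P}^{\alpha,\beta}$. In each of the families ${\bf S}$, ${\bf T}$, ${\bf P}$, multiplying all parameters by $s\in\kk^*$ does not change the isomorphism class. These formulas remain valid when all parameters vanish, a case excluded in the tables: ${\bf S}^{0,0,0}={\bf A}_3$, ${\bf T}^{0,0,0}={\bf n}_3$, and ${\bf P}^{0,0}$ is trivial.

\subsection{Contractions}
If a line $\la p\ra$ is a subalgebra of $A$, then the left and right multiplications by $p$ induce operators $L_p$ and $R_p$ on $A/\la p\ra$. Choosing a basis with $e_1=p$, we view them as operators on $H$. The first part of the next lemma is the In\"on\"u--Wigner contraction. Bases like the one in the second part are used for individual algebras in \cite{KV}.

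\begin{Lem}\label{line}
Let $p\in A$ be nonzero and $p^2=\lambda p$.
\begin{enumerate}
\item If $G(A)=1$, then $L_p+R_p=\lambda$ and $A\to[\lambda,L_p]$.
\item If $G(A)>1$, then $A\to[\lambda,L_p,R_p,w]$ for some $w\ne0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Multiplying all basis vectors but the first by $t^m$ has the following effect. The constants $c_{11}^1$, $c_{1j}^k$, $c_{j1}^k$ with $j,k\ge2$ are unchanged, the constants $c_{11}^k$ with $k\ge2$ are divided by $t^m$, and all the others are multiplied by $t^m$ or $t^{2m}$.

(1) The basis $(p,te_2,\dots,te_n)$ gives $A\to[\lambda,L_p,R_p,0]$. The coefficient of $t$ in the identity $(p+ty)\wedge(p+ty)^2=0$ is $p\wedge(py+yp-\lambda y)$. Thus $L_p+R_p=\lambda$.

(2) Choose $a$ with $a^2\notin\la a\ra$. Then $a\notin\la p\ra$, so we may take $e_1=p$ and $e_2=a$. Put $z=p+ta$. The structure constants $c_{ij}^k(t)$ in the basis $(z,e_2,\dots,e_n)$ are polynomials in $t$, and at $t=0$ they are the original ones. The polynomial $z\wedge z^2$ is nonzero, since its coefficient of $t^3$ is $a\wedge a^2$. So we can write
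$$
z^2=c_{11}^1(t)z+t^mw(t),\qquad w(t)\in H[t],\quad w(0)\ne0.
$$
Here $m\ge1$, because $p^2\in\la p\ra$. The basis $(z,t^me_2,\dots,t^me_n)$ gives $A\to[\lambda,L_p,R_p,w(0)]$.
\end{proof}

Of the degenerations described in \cite[Section 4]{KV} we need only the following case.

\begin{Lem}\label{large}
If $\rank(L-\beta)\ge2$ for all $\beta\in\kk$, then either $n=4$ and $[\lambda,L]\to T_0^3$, or $n\ge5$ and $[\lambda,L]\to T_0^{2,2}$.
\end{Lem}
\begin{proof}
Apply Lemma \ref{operator} to $H$. Use the basis $(te_1,x,tLx,t^2L^2x)$ if $n=4$, and the basis $(te_1,x,tLx,y,tLy,tu_6,\dots,tu_n)$ if $n\ge5$, where the $u_i$ complete $x,Lx,y,Ly$ to a basis of $H$. The algebra becomes $[t\lambda,tL]$. The operator $tL$ sends $x$ to the next basis vector. It does the same to $tLx$ if $n=4$, and to $y$ if $n\ge5$. All its other matrix entries are polynomials divisible by $t$.
\end{proof}

\section{Classification of algebras of level two}

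We first compute the levels of the algebras in Tables 1 and 2. Then we show that a nontrivial algebra with no degeneration in Table 2 belongs to Table 1. Membership in a table is understood up to isomorphism.

\subsection{Levels of the listed algebras}

\begin{proposition}\label{levels}
The algebras in Table 1 have level $1$, and those in Table 2 have level $2$.
\end{proposition}
\begin{proof}
The group $B$ preserves $H$, the line $\la e_n\ra$ and the span of the coordinate functions $x_1,\dots,x_i$ for every $i$. After renumbering the basis, the products $xy$ in Table 1 are
$$
x_1y_1e_n,\qquad(x_1y_2-x_2y_1)e_n,\qquad\alpha x_1y+\beta y_1x.
$$
Each spans a $B$-stable line in $\mathcal A_n$, whose nonzero points are isomorphic to each other. By Lemma \ref{borel} these algebras have level $1$.

For each $A$ in Table 2 we now give a set $\mathcal R$ containing a copy of $A$, whose members not isomorphic to $A$ are trivial or in Table 1. Below $r$ and $s$ run over $\kk$. The sets in (3) are defined by closed conditions, and the others are linear subspaces. All are $B$-stable, by the first sentence of the proof and \eqref{change}.
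\begin{enumerate}
\item For ${\bf S}^{\lambda,\alpha,\beta}$ take all $[s\lambda,s\alpha,s\beta,w]$ with $w\in H$. By \eqref{S}, we get $A$ or ${\bf P}^{\alpha,\beta}$ if $s\ne0$, and ${\bf A}_3$ or the trivial algebra if $s=0$.

\item For ${\bf T}^{\lambda,\alpha,\beta}$ take all $[s\lambda,s\beta+N]$ with $NH\subset\la e_n\ra$ and $\tr N=s(\alpha-\beta)$. If $N=0$, we get ${\bf P}^{s\beta,s(\lambda-\beta)}$. If $N\ne0$, then by \eqref{T} we get $A$ for $s\ne0$ and ${\bf n}_3$ for $s=0$.

\item For $T_0^3$, where $n=4$, take all $[0,N]$ with $N^3=0$. For $T_0^{2,2}$ take all $[0,N]$ with $N^2=0$ and $\rank N\le2$. By the Jordan form, the ranks $2,1,0$ give $A$, ${\bf n}_3$ and the trivial algebra.

\item For ${\bf E}$ take all products $g(x)y+h(y)x$ with $g,h\in V^*$. We get $A$ if $g$ and $h$ are linearly independent, and some ${\bf P}^{\alpha,\beta}$ otherwise.

\item For ${\bf F}^{\alpha,\beta}$ take all products $\big(rx_1y_1+s(\alpha x_1y_2+\beta x_2y_1)\big)e_n$. If $s=0$, we get ${\bf A}_3$ or the trivial algebra. If $rs\ne0$, rescaling $e_2$ and $e_n$ gives $A$. If $r=0\ne s$, then either $\alpha+\beta=0$ and we get ${\bf n}_3$, or replacing $e_1$ by $e_1+e_2$ makes $r$ nonzero.

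\item For $\eta_2$ take all products $\omega(x,y)e_n$, where $\omega$ is an alternating form in the first four coordinates. The ranks $4,2,0$ give $A$, ${\bf n}_3$ and the trivial algebra.
\end{enumerate}
Thus $\lev(A)\le2$ by Lemma \ref{borel}. It remains to find a proper degeneration of $A$ to a nontrivial algebra.

Lemma \ref{form} with $u_1=e_1$ takes the algebras ${\bf S}$ and ${\bf F}$ to ${\bf A}_3$. With $(u_1,u_2)=(e_1,e_2)$ it takes ${\bf T}$, $T_0^3$, $T_0^{2,2}$ and $\eta_2$ to ${\bf n}_3$. For ${\bf S}$ and ${\bf T}$ the degeneration is proper, since the left or the right multiplication by $e_1$ has a nonzero eigenvalue, whereas ${\bf A}_3$ and ${\bf n}_3$ are nilpotent. In the other cases it is proper since the codimension of the two-sided annihilator drops, from $2$ to $1$ for ${\bf F}$ and from $3$ or $4$ to $2$ for the rest. Finally, the basis $(e_1,te_2,e_3,\dots,e_n)$ gives ${\bf E}\to{\bf P}^{1,0}$. Every line is a left ideal in ${\bf P}^{1,0}$, but $\la e_2\ra$ is not one in ${\bf E}$.
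\end{proof}

\subsection{Algebras with generation type $1$}
We treat the contractions along all lines at once; compare the maximal contractions in \cite{V1}. Both resulting cases are familiar. In the first, every subspace is a subalgebra (see \cite{IP,V2}). The second is settled by the usual argument for Lie algebras of breadth one (see \cite{KMS}), which does not need the Jacobi identity.

\begin{proposition}\label{type1}
If $G(A)=1$ and $A$ degenerates to no algebra in Table 2, then $A$ is trivial or belongs to Table 1.
\end{proposition}
\begin{proof}
Let $p\ne0$ and $p^2=\lambda p$. By Lemmas \ref{line}(1) and \ref{large}, we have $A\to[\lambda,L_p]$ and $L_p=\beta+N$ with $\beta\in\kk$ and $\rank N\le1$. If $L_p$ is not scalar, then $n\ge3$ and $\rank N=1$, and \eqref{T} forces $\lambda=\beta=\tr N=0$. Hence $A=X\cup Y$, where
$$
X=\{0\}\cup\{p\ne0\mid L_p\text{ is scalar}\},\qquad
Y=\{0\}\cup\{p\ne0\mid p^2=0,\ L_p^2=0,\ \rank L_p\le1\}.
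$$
Both sets are closed. Indeed, $X$ is defined by $p\wedge y\wedge py=0$ for all $y$, and $Y$ by $p^2=0$, $p\wedge p(py)=0$ and $p\wedge py\wedge pz=0$ for all $y,z$. Since a vector space is irreducible, $A=X$ or $A=Y$.

Suppose that $A=X$. By Lemma \ref{line}(1) every $R_p$ is scalar too. Define linear forms $g,h$ by $g(e_i)=L_{e_i}$ and $h(e_i)=R_{e_i}$. The vector $e_ie_j-g(e_i)e_j-h(e_j)e_i$ lies in $\la e_i\ra\cap\la e_j\ra=0$ for $i\ne j$, and it vanishes for $i=j$ by Lemma \ref{line}(1). So $xy=g(x)y+h(y)x$ for all $x,y$. As $A\not\cong{\bf E}$, the forms $g,h$ are linearly dependent, and $A$ is trivial or isomorphic to some ${\bf P}^{\alpha,\beta}$.

Suppose that $A=Y$ and $A$ is not trivial. All squares vanish, so $xy=-yx$. We have $pA\cap\la p\ra=0$ for every $p$, since $px=p\ne0$ would give $L_x$ the eigenvalue $-1$. Thus $\dim pA=\rank L_p\le1$ for $p\ne0$. If $pA$ and $qA$ are nonzero, choose $x$ with $px\ne0$ and $qx\ne0$. Then $pA=xA=qA$. Consequently $xy=\omega(x,y)c$ for a fixed $c\ne0$ and a nonzero alternating form $\omega$. Moreover, $c$ lies in the radical of $\omega$, because $cA\cap\la c\ra=0$. If $\rank\omega\ge4$, choose a four-dimensional subspace $U$ on which $\omega$ is nondegenerate. Then $c\notin U$, and Lemma \ref{form} with $\phi(U)=0$ and $\phi(c)=1$ gives $A\to\eta_2$. This is excluded, so $\rank\omega=2$ and $A\cong{\bf n}_3$.
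\end{proof}

\subsection{Algebras with generation type greater than $1$}
In the next two lemmas we assume that $G(A)>1$ and that $A$ degenerates to none of the algebras ${\bf F}^{\alpha,\beta}$ in Table 2.

\begin{Lem}\label{square}
For every linear form $\phi$ on $A$ and all $x,y\in\ker\phi$,
\begin{equation}\label{rankone}
\phi(xy)=\phi(yx),\qquad\phi(xy)^2=\phi(x^2)\phi(y^2).
\end{equation}
Consequently,
\begin{equation}\label{span}
xy,\ yx\in\la x,x^2,y\ra\qquad\text{for all }x,y\in A.
\end{equation}
\end{Lem}
\begin{proof}
The triples $(\phi,x,y)$ with $\phi\ne0$ and $x,y\in\ker\phi$ form a vector bundle over $A^*\setminus\{0\}$, and hence an irreducible variety. The open subset where $\phi(x^2)\ne0$ is nonempty, because $G(A)>1$. It suffices to prove \eqref{rankone} on this subset, and by rescaling $\phi$ we may assume that $\phi(x^2)=1$.

Choose a root $s$ of the monic quadratic polynomial $\phi\big((y-sx)^2\big)$ and put $u=y-sx$, so that $\phi(u^2)=0$. If $u\ne0$, then $x$ and $u$ are linearly independent. In that case $\phi(xu)=\phi(ux)=0$, for otherwise Lemma \ref{form} would give the excluded degeneration $A\to{\bf F}^{\phi(xu),\phi(ux)}$. The same equalities hold if $u=0$. Therefore $\phi(xy)=\phi(yx)=s$ and $\phi(y^2)=s^2$, which proves \eqref{rankone}.

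By \eqref{rankone}, every linear form vanishing on $x,x^2,y$ vanishes on $xy$ and $yx$. This is \eqref{span}.
\end{proof}

\begin{Lem}\label{plane}
Every plane $U\subset A$ contains a one-dimensional subalgebra.
\end{Lem}
\begin{proof}
If $U$ is a subalgebra, then $z\mapsto z\wedge z^2\in\Lambda^2U\cong\kk$ is a binary cubic form on $U$. It vanishes at some $p\ne0$, and $\la p\ra$ is a subalgebra.

Suppose that $U$ is not a subalgebra. The bilinear forms $\phi(xy)$ on $U$, where $\phi(U)=0$, then make up a nonzero linear space. By \eqref{rankone} each of them is symmetric and degenerate, and so equals $f\otimes f$ for some $f\in U^*$. Since $f\otimes f+g\otimes g$ is nondegenerate for linearly independent $f,g$, the space is spanned by a single form $f\otimes f\ne0$. Let $p$ span $\ker f$. Then
$$
pU+Up\subset U,\qquad q^2\notin U\quad\text{for all }q\in U\setminus\la p\ra.
$$
We claim that $p^2\in\la p\ra$. If not, put $q=p^2\in U\setminus\la p\ra$, $u=pq+qp\in U$ and $z=p+tq$. Modulo $t^2$ we have $z^2\equiv q+tu$ and $zz^2\equiv pq+t(pu+q^2)$. The vectors $p,q,u,pq,pu$ lie in $U$, and $\Lambda^3U=0$. Hence
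$$
z\wedge z^2\wedge zz^2\equiv t\,p\wedge q\wedge q^2\not\equiv0\pmod{t^2}.
$$
But \eqref{span} with $x=z$ and $y=z^2$ shows that the left side vanishes for all $t\in\kk$, a contradiction.
\end{proof}

\begin{proposition}\label{type2}
If $G(A)>1$ and $A$ degenerates to no algebra in Table 2, then $A\cong{\bf A}_3$.
\end{proposition}
\begin{proof}
Put $Z=\{p\in A\mid p^2\in\la p\ra\}$. Let $p\in Z$ be nonzero and $p^2=\lambda p$. By \eqref{span}, the operators $L_p$ and $R_p$ preserve every line in $A/\la p\ra$, so they are scalars $\alpha$ and $\beta$. Lemma \ref{line}(2) and \eqref{S} give $A\to{\bf S}^{\lambda,\alpha,\beta}$, whence $\lambda=\alpha=\beta=0$. In other words, $\la p\ra$ is an ideal with zero square.

If $p,q\in Z$ are linearly independent, then $pq\in\la p\ra\cap\la q\ra=0$. So all products of elements of $Z$ vanish, and it follows that $Z$ is a subspace. It is proper because $G(A)>1$, and it meets every plane nontrivially by Lemma \ref{plane}. Hence $Z$ is a hyperplane, and we may choose the basis so that $Z=H$.

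Every line in $H$ is an ideal, so $e_1$ acts on $H$ by a scalar on each side. Thus $A=[\lambda',\alpha',\beta',w]$ for some scalars $\lambda',\alpha',\beta'$, and $w\ne0$ because $e_1\notin Z$. By \eqref{S}, $A\cong{\bf S}^{\lambda',\alpha',\beta'}$. Since $A$ is not in Table 2, we get $A\cong{\bf S}^{0,0,0}={\bf A}_3$.
\end{proof}

\subsection{The classification theorem}
We state the result both in terms of our tables and in the form given in \cite{KV}, whose notation is explained in Table 3. Put $K_{1,1}=\kk^2$, and let $K_2$ be a set of representatives of $\kk^2$ modulo interchanging the coordinates. Let $K^*_{1,1}$ and $K^*_2$ be sets of representatives of $\kk^2\setminus\{0\}$ modulo scaling, and modulo scaling and interchanging, respectively. Put
\begin{align*}
\mathcal C_n={}&\{\kk^{n-2}\rtimes_\alpha{\bf A}_1^\alpha,\ \kk^{n-2}\rtimes_0^t{\bf B}_2^\alpha\}_{\alpha\in\kk}
\cup\{\kk^{n-2}\rtimes_0^t{\bf D}_2^{\alpha,\beta}\}_{\alpha+\beta\ne1}
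\cup\{\kk^{n-2}\rtimes_1{\bf A}_2,\ \kk^{n-2}\rtimes{\bf E}_4\},\\
\mathcal D_3={}&\{{\bf F}^{\alpha,\beta}\}_{(\alpha,\beta)\in K_2^*}
\cup\{T_0^{2,\overline{\alpha,\beta}}\}_{(\alpha,\beta)\in K_2^*}
\cup\{T_1^{2,\overline{\alpha,\beta}}\}_{(\alpha,\beta)\in K_2},\\
\mathcal D_n={}&\{{\bf F}^{\alpha,\beta}\}_{(\alpha,\beta)\in K_2^*}
\cup\{T_0^{2,\overline{\alpha,\beta}}\}_{(\alpha,\beta)\in K_{1,1}^*}
\cup\{T_1^{2,\overline{\alpha,\beta}}\}_{(\alpha,\beta)\in K_{1,1}}\qquad(n\ge4).
\end{align*}

\begin{Th}[\cite{KO,IP} for level one, \cite{KV} for level two]\label{main}
Let $A$ be an algebra of dimension $n\ge2$ over an algebraically closed field. Then $\lev(A)=1$ iff $A$ belongs to Table 1, and $\lev(A)=2$ iff $A$ belongs to Table 2. Equivalently, $\lev(A)=2$ iff $A$ is isomorphic to a member of
\begin{enumerate}
\item $\mathcal C_2$, if $n=2$;
\item $\mathcal C_3\cup\mathcal D_3$, if $n=3$;
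\item $\mathcal C_4\cup\mathcal D_4\cup\{T_0^3\}$, if $n=4$;
\item $\mathcal C_n\cup\mathcal D_n\cup\{T_0^{2,2},\eta_2\}$, if $n\ge5$.
\end{enumerate}
\end{Th}
\begin{proof}
The algebras in the tables have the stated levels by Proposition \ref{levels}. Let $A$ be nontrivial and not in Table 1. By Propositions \ref{type1} and \ref{type2}, $A\to C$ for some $C$ in Table 2. Since $\lev(C)=2$, either $A\cong C$ or $\lev(A)\ge3$. This proves the assertions about the tables.

It remains to normalize the parameters. A nonzero triple is proportional to one of
$$
(1,\alpha,1-\alpha),\qquad(0,1,-1),\qquad(0,\alpha,1-\alpha),\qquad(1,\alpha,\beta)\ \text{ with }\alpha+\beta\ne1.
$$
So, by \eqref{S}, the algebras ${\bf S}$ and ${\bf E}$ of Table 2 give exactly $\mathcal C_n$. In ${\bf T}^{\lambda,\alpha,\beta}$ we may take $\lambda\in\{0,1\}$, and for $\lambda=0$ we may still rescale $(\alpha,\beta)\ne(0,0)$. If $n=3$, the operator $L=\beta+N$ in \eqref{T} also satisfies $\rank(L-\alpha)=1$ and $\tr(L-\alpha)=\beta-\alpha$, so ${\bf T}^{\lambda,\alpha,\beta}\cong{\bf T}^{\lambda,\beta,\alpha}$. In ${\bf F}^{\alpha,\beta}$, rescaling $e_2$ rescales $(\alpha,\beta)$, and replacing $e_2$ by $(\alpha+\beta)e_1-e_2$ interchanges $\alpha$ and $\beta$. Thus the algebras ${\bf T}$ and ${\bf F}$ of Table 2 give exactly $\mathcal D_n$.
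\end{proof}

\section{Tables of algebras}\label{tables}

All algebras below have the basis $e_1,\dots,e_n$, and the products of basis vectors that are not specified are zero. Trivial direct summands are thus left out of the notation. Our ${\bf A}_3$, ${\bf n}_3$, ${\bf F}^{\alpha,\beta}$ and $\eta_2$ are written in \cite{KV} as ${\bf A}_3\oplus\kk^{n-2}$, ${\bf n}_3\oplus\kk^{n-3}$, ${\bf F}^{\alpha,\beta}\oplus\kk^{n-3}$ and $\eta_2\oplus\kk^{n-5}$. In Tables 1 and 2 the parameters of each family are arbitrary scalars, {\it not all zero}.

\renewcommand{\arraystretch}{1.35}

\begin{center}
Table 1. {\it Algebras of level one.}\\*[3pt]
\begin{tabular}{|l|l|l|}
\hline
notation&dimension&multiplication\\
\hline
${\bf A}_3$&$n\ge2$&$e_1e_1=e_2$\\
\hline
${\bf n}_3$&$n\ge3$&$e_1e_2=-e_2e_1=e_3$\\
\hline
${\bf P}^{\alpha,\beta}$&$n\ge2$&$xy=\alpha x_1y+\beta y_1x$\\
\hline
\end{tabular}
\end{center}

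\medskip

\begin{center}
Table 2. {\it Algebras of level two.}\\*[3pt]
\begin{tabular}{|l|l|l|}
\hline
notation&dimension&multiplication\\
\hline
${\bf S}^{\lambda,\alpha,\beta}$&$n\ge2$&$e_1e_1=\lambda e_1+e_2$,\ \ $e_1e_i=\alpha e_i$,\ \ $e_ie_1=\beta e_i$\ \ $(i\ge2)$\\
\hline
${\bf T}^{\lambda,\alpha,\beta}$&$n\ge3$&$e_1e_1=\lambda e_1$,\ \ $e_1e_2=\alpha e_2+e_3$,\ \ $e_2e_1=(\lambda-\alpha)e_2-e_3$,\\
&&$e_1e_i=\beta e_i$,\ \ $e_ie_1=(\lambda-\beta)e_i$\ \ $(i\ge3)$\\
\hline
$T_0^3$&$n=4$&$e_1e_2=-e_2e_1=e_3$,\ \ $e_1e_3=-e_3e_1=e_4$\\
\hline
$T_0^{2,2}$&$n\ge5$&$e_1e_2=-e_2e_1=e_3$,\ \ $e_1e_4=-e_4e_1=e_5$\\
\hline
${\bf E}$&$n\ge2$&$xy=x_1y+y_2x$\\
\hline
${\bf F}^{\alpha,\beta}$&$n\ge3$&$e_1e_1=e_3$,\ \ $e_1e_2=\alpha e_3$,\ \ $e_2e_1=\beta e_3$\\
\hline
$\eta_2$&$n\ge5$&$e_1e_2=-e_2e_1=e_3e_4=-e_4e_3=e_5$\\
\hline
\end{tabular}
\end{center}

\medskip

\begin{center}
Table 3. {\it The notation of \cite{KV}. For $n=2$ the factor $\kk^{n-2}$ is omitted there.}\\*[3pt]
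\begin{tabular}{|l|l||l|l|}
\hline
in \cite{KV}&here&in \cite{KV}&here\\
\hline
$\kk^{n-2}\rtimes_\alpha{\bf A}_1^\alpha$&$[1,\alpha,1-\alpha,e_2]$&$\kk^{n-2}\rtimes{\bf E}_4$&${\bf E}$\\
\hline
$\kk^{n-2}\rtimes_1{\bf A}_2$&$[0,1,-1,e_2]$&$T_r^{2,\overline{\alpha,\beta}}$, $r\in\{0,1\}$&${\bf T}^{r,\alpha,\beta}$\\
\hline
$\kk^{n-2}\rtimes_0^t{\bf B}_2^\alpha$&$[0,\alpha,1-\alpha,0]$&${\bf p}^-$&${\bf P}^{1,-1}$\\
\hline
$\kk^{n-2}\rtimes_0^t{\bf D}_2^{\alpha,\beta}$&$[1,\alpha,\beta,0]$&$\nu^\alpha$&${\bf P}^{\alpha,1-\alpha}$\\
\hline
\end{tabular}
\end{center}

\end{document}
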